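\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage[colorlinks, linkcolor=black, citecolor=blue, urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\DR}{DR}
\DeclareMathOperator{\Kos}{Kos}
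\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\Sym}{Sym}

\title[Holomorphic 1-forms without zeros on complex manifolds]{Holomorphic 1-forms without zeros on compact complex manifolds of Kodaira codimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We classify, up to bimeromorphic equivalence, all compact complex manifolds of Kodaira codimension one that carry a holomorphic 1-form without zeros. No K\"ahler assumption is made, and a new phenomenon appears in every dimension at least three. We also treat several 1-forms on manifolds of algebraic codimension at most one.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Let $X$ be a compact complex manifold of dimension $n$ with $g$ holomorphic 1-forms that are linearly independent at every point. If $X$ is projective, then $\kappa(X)\leq n-g$ by a theorem of Popa and Schnell \cite{PS14}. The projective manifolds attaining this bound were described by Hao \cite{Hao} for $g=1$, and by Chen, Church and Hao \cite{CCH} for all $g$. Pietig extended Hao's result as follows.

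\begin{theorem}[{\cite[Thm.~1.2]{Pie25}}]\label{Pietig}
Suppose that $X$ is K\"ahler, that $\kappa(X)=n-1$, and that some holomorphic 1-form on $X$ has no zeros. Then a finite \'etale cover of $X$ is bimeromorphic to an elliptic fiber bundle with trivial monodromy, whose base is a projective manifold of general type.
\end{theorem}

Church \cite{Chu} and Hao, Wang and Zhang \cite{HWZ} treated all Kodaira dimensions for projective manifolds with a good minimal model. More recently, Pietig \cite{Pie26} proved the K\"ahler version of the Popa--Schnell theorem and, assuming a good minimal model, of this classification. All these results rely on Hodge theory on $X$.

Our main result removes the K\"ahler assumption from Theorem~\ref{Pietig}. By a \emph{Seifert bundle} we mean a compact complex manifold $M$ on which an elliptic curve $E=\C/\Lambda$ acts holomorphically, faithfully, and with finite stabilizers. Its base $M/E$ is an orbifold. If $v$ is the vector field generating the action, a \emph{holomorphic connection} is a holomorphic 1-form $\omega$ with $\omega(v)=1$.

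\begin{theorem}\label{main}
Let $X$ be a compact complex manifold of dimension $n$ with $\kappa(X)=n-1$, and let $\omega$ be a holomorphic 1-form on $X$ without zeros. Then $X$ is bimeromorphic to a Seifert bundle $M\to M/E$ over a projective orbifold of general type, on which $\omega$ is a holomorphic connection. Moreover:
\begin{enumerate}[label=(\roman*)]
\item If $d\omega=0$, then $M$ is K\"ahler, and a finite abelian \'etale cover of $X$ is bimeromorphic to a flat principal $E$-bundle over a projective manifold of general type.
\item If $d\omega\neq0$, then $n\geq3$, the curve $E$ has complex multiplication, and $X$ is not bimeromorphic to a K\"ahler manifold.
\end{enumerate}
Conversely, a Seifert bundle with a holomorphic connection over a projective orbifold of general type has Kodaira codimension one, and the connection has no zeros.
\end{theorem}

Holomorphic forms on compact K\"ahler manifolds are closed, so Theorem~\ref{main} contains Theorem~\ref{Pietig}. The orbifold base cannot be avoided in case (ii).

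\begin{theorem}\label{example}
For every $n\geq3$ there is a compact complex $n$-fold of Kodaira dimension $n-1$ with a holomorphic 1-form without zeros, none of whose finite \'etale covers is bimeromorphic to an elliptic fiber bundle. For $n=3$, it can be chosen simply connected, with a K3 surface as the base of its Iitaka fibration.
\end{theorem}

The method also applies to several forms. Let $a(X)$ denote the algebraic dimension, and recall that $a(X)\geq\kappa(X)$. A finer statement is given in Theorem~\ref{precise} below.

\begin{theorem}\label{several}
Let $X$ be a compact complex manifold of dimension $n$ with $a(X)\geq n-1$, and let $\omega_1,\dots,\omega_g$ be everywhere linearly independent holomorphic 1-forms, $g\geq1$. Then $\kappa(X)\leq n-g$. If equality holds, then $X$ is bimeromorphic to a compact complex manifold with a locally free action of a $g$-dimensional complex Lie group $G$, such that the $\omega_i$ form a coframe on each orbit and the general orbit is a fiber of the Iitaka fibration. The group $G$ is $\C^g$, or the product of a Heisenberg group with some $\C^r$.
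\end{theorem}

\begin{remark}
Heisenberg groups do occur: take the product of the Iwasawa manifold with a manifold of general type. For $g=1$, Theorem~\ref{main} needs no assumption on $a(X)$. For $g\geq2$, we have not been able to remove this assumption from Theorem~\ref{several}. The obstacle is that the fibers of the algebraic reduction may then have dimension at least two, and their cohomology need not form a polarizable variation of Hodge structures.
\end{remark}

\subsection{Outline of the argument}
The proof of Theorem~\ref{Pietig} in \cite{Pie25} deforms $X$ to a projective manifold. This is impossible in case (ii) of Theorem~\ref{main}, so we argue differently.

Let $\pi\colon X\dashrightarrow S$ be the Iitaka fibration. We first show that $\omega$ does not come from $S$ (Theorem~\ref{zeros}). We use the cyclic cover and the Koszul complexes of Popa and Schnell \cite{PS14}, which go back to Viehweg and Zuo \cite{VZ01}; see also Wei's simplified proof \cite[Sec.~3]{Wei}. These reduce the claim to an injectivity statement for canonical forms on a cover $Z$ of $X$. The decomposition theorem, which gives this statement in the projective case, fails for $Z\to S$; it already fails for Hopf surfaces. However, $Z\to S$ is a family of curves, and it becomes locally projective after flattening. This allows us to map its direct image to a possibly non-split extension of two polarizable Hodge modules on $S$. We then show that the extension class cannot kill a canonical form.

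Once we know that $\omega$ is nonzero on the general fiber, we show that its periods along the fibers are constant. Integrating $\omega$ locally over $S$ gives a generically finite map from a model of $X$ to a principal elliptic bundle. A resolution of its Stein factorization is the Seifert bundle $M$.

\subsection{Conventions and notation}
Manifolds are complex and connected, and $\K_X$ is the canonical sheaf. A \emph{model} of $X$ is a compact manifold bimeromorphic to $X$. We identify holomorphic forms, pluricanonical forms and finite \'etale covers on different models. Recall that a meromorphic map from a manifold to a torus is holomorphic. A \emph{fibration} is a surjective holomorphic map with connected fibers.

If $\kappa(X)\geq0$, the Iitaka fibration is a fibration $\varphi\colon X'\to Y$ from a model of $X$ to a projective manifold of dimension $\kappa(X)$, and its very general fiber has Kodaira dimension zero \cite[Thm.~6.11]{Uen75}. Some power of $\K_{X'}$ contains the pullback of a big line bundle on $Y$. Hence, for every line bundle $H$ on $Y$, there is a $k\geq1$ with
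\begin{equation}\label{iitaka}
H^0(X',\K_{X'}^k\otimes\varphi^*H^{-1})\neq0.
\end{equation}

\section{Preliminaries}
\subsection{Lifting vector fields}
Every irreducible reduced compact complex space has a \emph{canonical resolution} \cite{BM97}. It is a finite sequence of blow-ups with centers invariant under all automorphisms, and it is an isomorphism over the smooth locus.

\begin{lemma}\label{lifting}
Let $N\to P$ be a generically finite surjective map of compact manifolds, with Stein factorization $N\to M_0\to P$. Let $R\subset P$ be the branch divisor of $M_0\to P$, and let $M\to M_0$ be the canonical resolution. Then every holomorphic vector field on $P$ whose flow preserves $R$ lifts to $M$.
\end{lemma}
\begin{proof}
By purity of the branch locus, $M_0\to P$ is \'etale over $P\setminus R$. Since $\C$ is simply connected, the flow $\C\times(P\setminus R)\to P\setminus R$ lifts to this cover. As $M_0$ is normal and finite over $P$, the lift extends to an action on $M_0$ by Riemann's extension theorem. This action preserves the centers of the blow-ups, so it lifts to $M$.
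\end{proof}

\subsection{Hodge modules}
We use right $\cD$-modules with increasing filtrations, and identify a filtered module with its Rees module. For a manifold $Y$, let $D(Y)$ be the bounded derived category of coherent graded modules over the Rees algebra of $\cD_Y$. A complex is \emph{strict} if its cohomology modules are Rees modules of filtered modules. For $\cC\in D(Y)$, we write $F_p\cC$ for its part of degree $p$, and $\gr\cC$ for its derived reduction modulo the Rees parameter.

We say that $\cC$ \emph{starts at $-n$} if $F_p\cC=0$ for $p<-n$. An example is the canonical sheaf of an $n$-dimensional manifold, with $F_{-n}\K=\K$. If $f$ is proper and $\cC$ starts at $-n$, then so does the direct image $f_+\cC$, and
\begin{equation}\label{lowest}
F_{-n}f_+\cC=Rf_*F_{-n}\cC.
\end{equation}
By a Hodge module we mean the filtered $\cD$-module underlying a pure Hodge module. Morphisms are only required to be $\cD$-linear and filtered. We need the following results of Saito.

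\begin{theorem}\label{Saito}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item \cite[Thm.~5.3.1]{Sai88} Let $f$ be a projective morphism of manifolds and $\cM$ a polarizable Hodge module, for instance the canonical sheaf. Then $f_+\cM$ is strict, each $\cH^jf_+\cM$ is a polarizable Hodge module, and $f_+\cM\cong\bigoplus_j\cH^jf_+\cM[-j]$.
\item \cite[Sec.~5.1]{Sai88}, \cite[Thm.~3.21]{Sai90} A Hodge module is canonically a direct sum of Hodge modules with strict support. One with strict support $T$ is the minimal extension of a variation of Hodge structures on a dense Zariski open subset of $T$. If $T$ is projective, the module is polarizable if and only if the variation is.
\item \cite[Prop.~3.2.2]{Sai88} A $\cD$-linear map between Hodge modules with strict support $T$ is filtered if it is filtered over a dense Zariski open subset of $T$.
\item \cite[Prop.~2.33]{Sai90} If $\cN$ is a polarizable Hodge module on a projective manifold $Y$ and $L$ is ample, then $\HH^i(Y,\gr_p\DR(\cN)\otimes L^{-1})=0$ for all $i<0$ and all $p$.
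\end{enumerate}
\end{theorem}

The splitting in (i) follows from the relative hard Lefschetz theorem by Deligne's argument. Statement (iii) follows from Saito's formula expressing the Hodge filtration through its restriction to the open subset and the $V$-filtration.

\begin{lemma}\label{projector}
Let $d\colon\cP\to\cN$ be a morphism between polarizable Hodge modules of arbitrary weights on a projective manifold. Suppose that both start at $-n$ and that $F_{-n}\cP=0$. Then there is an endomorphism $e$ of $\cN$ such that $\gr(e\circ d)=0$ and $e$ is the identity on $F_{-n}\cN$.
\end{lemma}
\begin{proof}
There are no nonzero maps between modules with different strict supports, so we may assume that $\cP$ and $\cN$ both have strict support $T$. Over a smooth dense Zariski open subset $T^\circ$, the map $d$ is a flat map between polarized variations of Hodge structures. By the theorem of the fixed part \cite[Thm.~7.22]{Sch73}, its Hodge components are flat. Thus $d=\sum_{r\geq0}d_r$, where $d_r$ is flat and sends the Hodge summand corresponding to $\gr_p$ to the one corresponding to $\gr_{p-r}$. Each $d_r$ extends to the minimal extensions. By Theorem~\ref{Saito}(iii), applied to a Tate twist, $d_r(F_p\cP)\subset F_{p-r}\cN$ everywhere. Hence $\gr d=\gr d_0$.

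Over $T^\circ$, the image of $d_0$ is a flat subbundle compatible with the Hodge decomposition, and it has no summand corresponding to $\gr_{-n}$. Its orthogonal complement for the flat Hermitian polarization is therefore a flat complement, which is compatible with the Hodge decomposition and contains that summand. Let $e$ be the projector onto this complement along the image of $d_0$. It extends to a filtered endomorphism of $\cN$ with $e\circ d_0=0$. Finally, $1-e$ kills $F_{-n}\cN$ over $T^\circ$. It does so everywhere, because $\cN$ has no nonzero sections supported in $T\setminus T^\circ$.
\end{proof}

\subsection{Koszul complexes}\label{koszul}
Fix an abelian variety $A$, an ample line bundle $L$ on $A$, and a form $\omega\in V:=H^0(A,\Omega^1_A)$. We have $\gr\cD_A=\OO_A\otimes\Sym V^\vee$. Let $\C_\omega$ be the residue field of $\Sym V^\vee$ at $\omega$. For $\cC\in D(A)$, put
\[
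\Kos_\omega(\cC):=\gr\cC\otimes^L_{\Sym V^\vee}\C_\omega,\qquad
\HH^i_\omega(\cC):=\HH^i(A,\Kos_\omega(\cC)\otimes L^{-1}).
\]
The $\HH^i_\omega$ take distinguished triangles to long exact sequences. If $\cC$ starts at $-n$, there is a natural map
\[
\iota\colon\HH^0(A,F_{-n}\cC\otimes L^{-1})\longrightarrow\HH^0_\omega(\cC).
\]
Let $h\colon Z\to A$ be a holomorphic map from a compact manifold of dimension $n$. Computing $h_+\K_Z$ with the relative de Rham complex gives, up to the sign of the differential,
\begin{equation}\label{laumon}
\Kos_\omega(h_+\K_Z)\cong Rh_*(\Omega^\bullet_Z,h^*\omega\wedge)[n],
\end{equation}
and $\iota$ is induced by the inclusion of $\Omega_Z^n$; cf.\ \cite[Lem.~15.1]{PS14}. This computation uses no Hodge theory.

\begin{lemma}\label{vanishing}
Let $\cN$ be a polarizable Hodge module on $A$ that starts at $-n$. Then $\HH^i_\omega(\cN)=0$ for $i<0$, and $\iota$ is injective.
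\end{lemma}
\begin{proof}
We represent $\Kos_\omega(\cN)$ by the Koszul complex with $\gr\cN\otimes\bigwedge^iV^\vee$ in degree $-i$. Its differential is the difference of the differential of $\gr\DR(\cN)$ and the contraction with $\omega$. The terms $\gr_{p-i}\cN\otimes\bigwedge^iV^\vee$ form $\gr_p\DR(\cN)$, and the contraction lowers $p$ by one. Hence $\Kos_\omega(\cN)$ has an exhaustive increasing filtration with graded pieces $\gr_p\DR(\cN)$, $p\geq-n$, the first of which is $F_{-n}\cN$. By Theorem~\ref{Saito}(iv), neither $\Kos_\omega(\cN)\otimes L^{-1}$ nor its quotient by $F_{-n}\cN\otimes L^{-1}$ has hypercohomology in negative degrees. Both claims follow.
\end{proof}

\section{Elliptic fibrations}
\begin{definition}
An \emph{elliptic fibration} is a fibration $\pi\colon X\to S$ from a compact manifold to a projective manifold whose general fiber is a curve of genus one. We write $S^\circ$ for its set of regular values. A compact manifold is \emph{elliptic} if one of its models has an elliptic fibration.
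\end{definition}

An $n$-fold $X$ is elliptic if $\kappa(X)=n-1$, and also if $a(X)=n-1$ \cite[Thm.~12.4]{Uen75}.

\subsection{Holomorphic 1-forms}
Let $\pi\colon X\to S$ be an elliptic fibration with $\dim X=n$. Each divisorial component $D_i$ of $S\setminus S^\circ$ is dominated by a prime divisor of $X$. Fix one, and let $m_i$ be its multiplicity in $\pi^*D_i$. At its general point, $\pi$ has the form
\begin{equation}\label{localform}
(x_1,\dots,x_n)\longmapsto(x_1^{m_i},x_2,\dots,x_{n-1}).
\end{equation}
Together with Hartogs' theorem, this shows that a holomorphic form on $S^\circ$ extends to $S$ as soon as its pullback extends to $X$.

\begin{lemma}\label{periods}
Let $\omega\in H^0(X,\Omega^1_X)$ be a form that does not come from $S$. Then there is a lattice $\Lambda\subset\C$ which is the period lattice of $\omega$ on every fiber over $S^\circ$. Moreover, $d\omega=\pi^*\beta$ for a closed holomorphic 2-form $\beta$ on $S$. In particular, $H^0(S,\Omega^1_S)$ has codimension at most one in $H^0(X,\Omega^1_X)$.
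\end{lemma}
\begin{proof}
A form that vanishes on all smooth fibers comes from $S^\circ$, and hence from $S$. So $\omega$ is nonzero on the general fiber. Near such a fiber, $\ker\omega$ is a holomorphic complement to the vertical tangent bundle. Local vector fields on $S$ therefore lift, and $\pi$ is locally trivial there. Thus the $j$-invariant is constant on $S^\circ$.

It follows that the periods of $\omega$ on $X_s$ are $\lambda(s)\Lambda_0$ for a fixed lattice $\Lambda_0$, where $\lambda$ is locally holomorphic and $\lambda^{12}$ is single-valued on $S^\circ$. The function $|\lambda(s)|^2$ is a constant multiple of $\int_{X_s}i\omega\wedge\bar\omega$. Outside a subset of $S$ of codimension at least two, $\pi$ is equidimensional. There the fibers form an analytic family of cycles, so this integral is locally bounded \cite[Ch.~IV]{BM19}. Hence $\lambda^{12}$ extends to $S$ and is a nonzero constant.

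The vertical vector field $v$ with $\omega(v)=1$ now makes $\pi^{-1}(S^\circ)$ a principal $\C/\Lambda$-bundle. In a local trivialization, $\omega=dz+\alpha$, where the coefficients of $\alpha$ are holomorphic and hence constant on the fibers. So $d\omega$ comes from $S^\circ$, and therefore from $S$. For the last claim, note that some nontrivial linear combination of any two forms vanishes on a given smooth fiber.
\end{proof}

\begin{proposition}\label{bundle}
In the situation of Lemma~\ref{periods}, put $E=\C/\Lambda$ and $m=\prod m_i$. There is a principal $\C/\frac1m\Lambda$-bundle $p\colon P\to S$ with a holomorphic connection $\omega_P$, and a holomorphic map $b\colon X\to P$ over $S$, such that the following hold.
\begin{enumerate}[label=(\roman*)]
\item We have $b^*\omega_P=\omega$. Over $S^\circ$, the map $b$ is the quotient by the $m$-torsion subgroup $E[m]$.
\item If $X\to M_0\to P$ is the Stein factorization of $b$, then the branch divisor of $M_0\to P$ is $p^{-1}(D)$ for a reduced divisor $D\subset S$.
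\item We have $\K_X\cong\pi^*\K_S\otimes\OO_X(R)$ for a divisor $R$ with $R\geq\varepsilon\pi^*D$ for some $\varepsilon>0$.
\end{enumerate}
\end{proposition}
\begin{proof}
Cover $S$ by coordinate balls $U$, and write $\beta|_U=d\alpha_U$ with $\alpha_U$ holomorphic. Then $\theta_U:=\omega-\pi^*\alpha_U$ is a closed holomorphic form on $X_U:=\pi^{-1}(U)$. We claim that its periods lie in $\frac1m\Lambda$.

Any loop $\gamma$ in $X_U$ can be moved into $\pi^{-1}(U\cap S^\circ)$. The group $H_1(U\cap S^\circ,\Z)$ is generated by meridians around the components of the $D_i\cap U$. By \eqref{localform}, $m_i$ times such a meridian is the image of the boundary of a disc in $X_U$. Hence $m\gamma$ is homologous to a sum of such boundaries and a cycle in a smooth fiber. This proves the claim.

Integrating $\theta_U$ gives a holomorphic map $b_U\colon X_U\to\C/\frac1m\Lambda$. The differences $b_U-b_{U'}$ are constant on the fibers of $\pi$, so they descend to $U\cap U'$. We take them as the transition functions of $P$. The maps $b_U$ glue to $b$ and the forms $dz+\alpha_U$ glue to $\omega_P$. This gives (i).

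By (i), $M_0\to P$ is a Galois cover which is \'etale over $p^{-1}(S^\circ)$, and (ii) follows. Let $R$ be the ramification divisor of $b$. Since the cover is Galois, every prime divisor in $\pi^{-1}(D)$ is contracted or ramified under $b$, so it occurs in $R$. As $\K_P\cong p^*\K_S$, this proves (iii).
\end{proof}

\subsection{Kodaira dimension zero}
The next lemma is only needed for $g\geq2$.

\begin{lemma}\label{kawamata}
If $\pi\colon X\to S$ is an elliptic fibration with $\kappa(X)=0$, then the Albanese map of $S$ is a fibration.
\end{lemma}
\begin{proof}
We may pass to other models of $X$ and $S$. By flattening \cite{Hir75} and resolution, we may thus assume the following: $S\setminus S^\circ$ lies in a simple normal crossing divisor $\sum D_i$; the map $j\colon S\to\mathbb{P}^1$ is holomorphic; and there is a modification $X\to X''$ onto a manifold which contracts all divisors whose image in $S$ has codimension at least two. The canonical bundle formula \cite[Thm.~2.9]{Fuj86} gives
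\[
(\pi_*\K_X^{12k})^{\vee\vee}\cong\K_S^{12k}\otimes j^*\OO(k)\otimes\OO_S\Big(12k\sum c_iD_i\Big)
\]
for sufficiently divisible $k$, with rational numbers $0\leq c_i<1$. This is Kodaira's formula at the general points of the $D_i$, and it needs no K\"ahler assumption. By Hartogs' theorem on $X''$, the global sections of the left hand side are exactly those of $\K_X^{12k}$.

For general $t\in\mathbb{P}^1$, put $\Delta=\sum c_iD_i+\frac1{12}j^*(t)$. Then $(S,\Delta)$ is a projective klt pair with $\kappa(S,K_S+\Delta)=0$. The Albanese map of such a pair is a fibration by the logarithmic version of Kawamata's theorem \cite[Thm.~C]{Wan21}.
\end{proof}

\subsection{Multiple fibers that survive every \'etale cover}
We start from a principal bundle over a K3 surface of the kind constructed by Biswas and Dumitrescu \cite[Thm.~6.1]{BD25}. We then take a double cover which does not come from the base.

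\begin{proof}[Proof of Theorem~\ref{example}]
By \cite{SI77}, there is a projective K3 surface $S$ whose transcendental lattice has a basis $e_1,e_2$ with $e_1^2=e_2^2=2$ and $e_1e_2=0$. We may assume that $e_1+ie_2$ is the class of a holomorphic 2-form $\beta$. On a fine good cover, write $\beta=d\alpha_j$ and $\alpha_j-\alpha_k=df_{jk}$. After adding constants to the $f_{jk}$, the cocycle $f_{jk}+f_{kl}+f_{lj}$ has values in $\Z[i]$ and represents $\pm(e_1+ie_2)$. So the $f_{jk}$ define a principal $\C/\Z[i]$-bundle $p\colon P\to S$ with holomorphic connection $\omega_P=dz+\alpha_j$ and Euler classes $\pm e_1,\pm e_2$. In particular, $p^*e_1=0$ and $b_1(P)=0$.

Since $H^2(S,\Z)$ is unimodular and the transcendental lattice is primitive, there is an integral class $x$ with $xe_1=1$ and $xe_2=0$. The class $2x-e_1$ is orthogonal to $e_1$ and $e_2$, hence algebraic, and it is not divisible by $2$. Adding a large even multiple of an ample class, we find a smooth very ample curve $D\subset S$ with $[D]\equiv e_1\bmod2$. By Nori's theorem \cite[Prop.~3.27]{Nor83}, $\pi_1(S\setminus D)$ is abelian. It is therefore generated by a meridian, and its order is the divisibility of $[D]$, which is odd.

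On the other hand, $p^*[D]$ is divisible by $2$ in $H^2(P,\Z)$. Since $H^1(P,\OO_P)$ and $H^2(P,\OO_P)$ are complex vector spaces, the exponential sequence shows that $p^*\OO_S(D)$ has a square root. Let $M\to P$ be the resulting double cover branched along $p^{-1}(D)$, and let $r\colon M\to S$ be the projection. Then $M$ is smooth and $\K_M^2\cong r^*\OO_S(D)$, so $\kappa(M)=2$. The vertical vector field $v$ of $P$ lifts to $M$ by Lemma~\ref{lifting}. The pullback of $\omega_P$ takes the value $1$ on it, and thus has no zeros.

Let $M'\to M$ be a connected finite \'etale cover, and let $M'\to S'\to S$ be the Stein factorization, so that $M'\to S'$ is the Iitaka fibration. The map $S'\to S$ is \'etale outside $D$. Its ramification indices divide $2$, because the pullback of $D$ to $M'$ is twice a reduced divisor. Since $\pi_1(S\setminus D)$ is generated by a meridian of odd order, $S'=S$.

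In particular, $r$ has connected fibers. The covering involution of $M\to P$ is then the flow of $v$ at a suitable time in $\Z[i]$, so $b_1(M)=b_1(P)=0$. Twice a meridian generates $\pi_1(S\setminus D)$ and lifts to the boundary of a disc in $M$. Hence $\pi_1(M)$ is generated by a fiber of $r$. It is thus abelian, and therefore finite. We replace $M$ by its universal cover.

Now let $X=M\times N$, where $N$ is a projective manifold of general type of dimension $n-3$. A connected finite \'etale cover of $X$ has the form $M\times N'$. The base of its Iitaka fibration is $S\times N'$, which is not of general type. If this cover were bimeromorphic to an elliptic fiber bundle $Z\to B$, then $\K_Z^{12}$ would be the pullback of $\K_B^{12}$. So $B$ would be of general type and $Z\to B$ would be the Iitaka fibration, a contradiction.
\end{proof}

\section{Zeros of 1-forms that come from the base}
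In this section we prove the following version of \cite[Thm.~2.1]{PS14}.

\begin{theorem}\label{zeros}
Let $\pi\colon X\dashrightarrow S$ be a dominant meromorphic map from a compact manifold of dimension $n$ to a projective manifold of dimension $n-1$. Let $q\colon S\to A$ be a morphism to an abelian variety, and let $f=q\circ\pi\colon X\to A$. Suppose that $H^0(X,\K_X^k\otimes f^*L^{-1})\neq0$ for some $k\geq1$ and some ample line bundle $L$ on $A$. Then $f^*\omega$ has a zero for every $\omega\in H^0(A,\Omega^1_A)$.
\end{theorem}

We begin with our substitute for the decomposition theorem.

\begin{lemma}\label{triangle}
Let $\pi\colon Z\to S$ be a surjective holomorphic map from a compact manifold of dimension $n$ to a projective manifold of dimension $n-1$. After replacing $Z$ and $S$ by modifications, with $S$ still projective, there are a morphism $\pi_+\K_Z\to\cC$ and a distinguished triangle
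\[
\cP[-2]\stackrel{\delta}{\longrightarrow}\cM\longrightarrow\cC\longrightarrow\cP[-1]
\]
in $D(S)$ with the following properties. Both $\cM$ and $\cP$ are polarizable Hodge modules that start at $-n$, and the induced map $\pi_*\K_Z\to F_{-n}\cM$ is an isomorphism over a dense open subset of $S$.
\end{lemma}
\begin{proof}
\emph{Step 1: a locally projective model.} By flattening \cite{Hir75}, there is a projective modification $S'\to S$, with $S'$ smooth, such that the main component $Z_0\subset Z\times S'$ of $Z\times_SS'$ has one-dimensional fibers over $S'$. Let $Z'\to Z_0$ be the canonical resolution. Consider the maps
\[
\pi'\colon Z'\stackrel{\rho}{\longrightarrow}Z\times S'\stackrel{p}{\longrightarrow}S'.
\]
We prove the lemma for $\pi'$. The map $\rho$ is projective.

Let $C$ be a fiber of $Z_0\to S'$. On each component of $C$ choose a general point, together with a local holomorphic function on $Z_0$ whose restriction to $C$ has an isolated zero there. Over a small neighborhood of $p(C)$, the zero loci of these functions form a Cartier divisor. It is ample on $C$, hence relatively ample nearby. Thus $Z_0\to S'$ is projective locally on $S'$, and so is $\pi'$.

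We may therefore apply Theorem~\ref{Saito}(i) to $\pi'$ locally on $S'$. The complex $\pi'_+\K_{Z'}$ is strict and locally splits. Its cohomology modules are Hodge modules, since their rational structures are globally defined and the remaining conditions are local. Let $\cM$ and $\cP$ be the summands with strict support $S'$ of $\cH^0$ and $\cH^1$, respectively. They extend the variations $R^1\pi'_*\Q$ and $R^2\pi'_*\Q$ of a smooth family of possibly disconnected curves. The first is polarized by the cup product, and the second comes from a permutation representation. So $\cM$ and $\cP$ are polarizable on all of $S'$, by Theorem~\ref{Saito}(ii).

\emph{Step 2: removing small supports.} By Theorem~\ref{Saito}(i), applied globally to $\rho$, the complex $\rho_+\K_{Z'}$ has a direct summand $\mathcal{I}$ whose de Rham complex is the intersection complex $IC$ of $Z_0$. Hence $\cB:=p_+\mathcal{I}$ is a direct summand of $\pi'_+\K_{Z'}$, and the two agree over a dense open subset of $S'$. In particular, $\cB$ is strict and locally splits, and its cohomology modules decompose by strict support.

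Suppose that $\cH^e\cB$ has a nonzero summand with strict support $T$ of dimension $t\leq n-2$. We claim that $e\leq0$. Let $C$ be the fiber of $Z_0$ over a general point of $T$. By the local splitting, $\HH^{e-t}(C,IC)\neq0$. So there are $i,j$ with $i+j=e-t$ and $H^i(C,\cH^jIC)\neq0$. Let $r\in\{0,1\}$ be the dimension of the support of $\cH^jIC|_C$. Then
\[
r\leq-j-t-1.
\]
Indeed, for $j>-n$ the support of $\cH^jIC$ has dimension at most $-j-1$, and for $j=-n$ the inequality follows from $t\leq n-2$. We conclude that $i\leq2r\leq r+1\leq-j-t$, that is, $e\leq0$.

\emph{Step 3: the triangle.} By Step 2, we have $\cH^e\cB=0$ for $e\geq2$, $\cH^1\cB=\cP$, and $\cH^0\cB=\cM\oplus\cM'$, where $\cM'$ has smaller support. Let $\cC$ be the cone of $\cM'\to\tau_{\geq0}\cB$. Its only cohomology modules are $\cM$ in degree $0$ and $\cP$ in degree $1$, which gives the triangle. The composition
\[
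\pi'_+\K_{Z'}\longrightarrow\cB\longrightarrow\tau_{\geq0}\cB\longrightarrow\cC
\]
is generically an isomorphism on $\cH^0$. The remaining assertions follow from \eqref{lowest}.
\end{proof}

\begin{proposition}\label{injectivity}
Let $\pi\colon Z\to S$ be a surjective holomorphic map from a compact manifold of dimension $n$ to a projective manifold of dimension $n-1$. Let $q\colon S\to A$ be a morphism to an abelian variety, and put $h=q\circ\pi$. For every ample line bundle $L$ on $A$ and every $\omega\in H^0(A,\Omega^1_A)$, the natural map
\[
H^0(Z,\K_Z\otimes h^*L^{-1})\longrightarrow\HH^n\big(Z,(\Omega_Z^\bullet\otimes h^*L^{-1},h^*\omega\wedge)\big)
\]
is injective.
\end{proposition}
\begin{proof}
The map is compatible with pullback to a modification, and this pullback is injective on the left hand side. So we may assume that the conclusion of Lemma~\ref{triangle} holds for $\pi$. By \eqref{laumon}, we must show that $\iota(\sigma)\in\HH^0_\omega(q_+\pi_+\K_Z)$ is nonzero for every nonzero section $\sigma$.

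The section $\sigma$ maps to a nonzero element
\[
\sigma'\in H^0(S,F_{-n}\cM\otimes q^*L^{-1})=\HH^0(S,F_{-n}\cC\otimes q^*L^{-1}).
\]
By naturality, $\iota(\sigma)$ and $\iota(\sigma')\in\HH^0_\omega(q_+\cM)$ have the same image in $\HH^0_\omega(q_+\cC)$. It therefore suffices to show that $\iota(\sigma')$ is not in the image of
\begin{equation}\label{connecting}
q_+\delta\colon\HH^0_\omega(q_+\cP[-2])\longrightarrow\HH^0_\omega(q_+\cM).
\end{equation}

We apply Theorem~\ref{Saito}(i) to the projective morphism $q$. Write $q_+\cP\cong\bigoplus\cP^j[-j]$, and choose a projection $u\colon q_+\cM\to\cN:=\cH^0q_+\cM$. By \eqref{lowest},
\[
F_{-n}\cN=q_*F_{-n}\cM,\qquad F_{-n}\cP^{-2}=R^{-2}q_*F_{-n}\cP=0.
\]
Consider the components $d^j\colon\cP^j[-j-2]\to\cN$ of $u\circ q_+\delta$.
\begin{itemize}
\item For $j<-2$, we have $d^j=0$, as it lies in an Ext group of negative degree.
\item For $j>-2$, we have $\HH^0_\omega(\cP^j[-j-2])=\HH^{-j-2}_\omega(\cP^j)=0$ by Lemma~\ref{vanishing}.
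\item For $j=-2$, the map $d^{-2}$ is a morphism of filtered modules. Lemma~\ref{projector} gives an endomorphism $e$ of $\cN$ with $\gr(e\circ d^{-2})=0$, and hence with $\Kos_\omega(e\circ d^{-2})=0$.
\end{itemize}
Thus $e\circ u$ kills the image of \eqref{connecting}. But $e$ is the identity on $F_{-n}\cN$. So $e\circ u$ sends $\iota(\sigma')$ to the class in $\HH^0_\omega(\cN)$ of the nonzero section $\sigma'$ of $F_{-n}\cN\otimes L^{-1}$. This class is nonzero by Lemma~\ref{vanishing}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{zeros}]
The pullback of $L$ under multiplication by $k$ on $A$ is the $k$-th power of an ample line bundle. We replace $X$ and $S$ by components of the corresponding \'etale covers. We may then assume that $(\K_X\otimes f^*L^{-1})^k$ has a nonzero section.

Extract a $k$-th root of this section and resolve a component of the resulting cover. This gives a generically finite surjective map $\phi\colon Z\to X$ from a compact manifold and a nonzero section $t$ of $\phi^*(\K_X\otimes f^*L^{-1})$. We may assume that $\pi\circ\phi$ is holomorphic. Put $h=f\circ\phi$. Pullback of forms and multiplication by $t$ define a morphism of complexes
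\[
\phi^*(\Omega_X^\bullet\otimes\K_X^{-1},f^*\omega\wedge)\longrightarrow(\Omega_Z^\bullet\otimes h^*L^{-1},h^*\omega\wedge).
\]
In degree $n$, it sends the section $1$ to a nonzero section $\sigma$ of $\K_Z\otimes h^*L^{-1}$. If $f^*\omega$ had no zeros, the left hand side would be the pullback of an exact bounded complex of vector bundles, and hence exact. The class of $\sigma$ in hypercohomology would then vanish, contradicting Proposition~\ref{injectivity}.
\end{proof}

\section{Proof of the Main Result}
\begin{theorem}\label{precise}
Let $X$ be an elliptic compact manifold of dimension $n$ with $\kappa(X)\geq0$. Let $W\subset H^0(X,\Omega^1_X)$ be a subspace of dimension $g\geq1$ whose nonzero elements have no zeros.
\begin{enumerate}[label=(\roman*)]
\item A basis of $W$ restricts to generically independent forms on the general fiber of the Iitaka fibration. In particular, $\kappa(X)\leq n-g$.
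\item If $\kappa(X)=n-g$, then there is a model $M$ of $X$, with a holomorphic Iitaka fibration, and a $g$-dimensional Lie algebra $\mathfrak{g}$ of holomorphic vector fields on $M$ with the following properties. The fields are tangent to the fibers, the pairing $W\times\mathfrak{g}\to H^0(M,\OO_M)=\C$ is perfect, and $[\mathfrak{g},\mathfrak{g}]$ is central of dimension at most one.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $\pi\colon X'\to S$ be an elliptic fibration on a model of $X$. Quotients of pluricanonical forms are constant on its general fiber. After passing to higher models, the Iitaka fibration therefore factors as
\[
X'\stackrel{\pi}{\longrightarrow}S\stackrel{\psi}{\longrightarrow}Y.
\]
Put $W_0=W\cap H^0(S,\Omega^1_S)$. By Lemma~\ref{periods}, $W_0$ has codimension at most one in $W$.

(i) For very general $y\in Y$, the map $X'_y\to S_y$ is an elliptic fibration with $\kappa(X'_y)=0$. By Lemma~\ref{kawamata}, the image of $S_y$ in $\Alb(S)$ is a translate of an abelian subvariety $B$. It is determined by the image of $H_1(S_y,\Q)\to H_1(S,\Q)$, so it does not depend on $y$. Put $A=\Alb(S)/B$. Then $S\to A$ factors through $Y$. By \eqref{iitaka} and Theorem~\ref{zeros}, every form on $X$ that comes from $A$ has a zero. Hence the restriction map
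\[
W_0\longrightarrow H^0(B,\Omega^1_B)
\]
is injective. As $S_y$ surjects onto a translate of $B$, a basis of $W_0$ is generically independent on $S_y$. Any form in $W\setminus W_0$ is nonzero on the general fiber of $\pi$, and (i) follows.

(ii) Now $\dim S_y=g-1$. By the above, $W_0\cong H^0(B,\Omega^1_B)$ has dimension $g-1$, and there is a form $\omega_0\in W\setminus W_0$. By Lemma~\ref{kawamata}, the map $S_y\to\Alb(S_y)$ is birational and $\Alb(S_y)\to B$ is an isogeny.

We first improve the model $S$. Similarly to \cite{Pie26}, consider the principal $B$-bundle $Q=Y\times_A\Alb(S)$ over $Y$. The map $S\to Q$ is surjective and generically finite; let $S\to S_0\to Q$ be its Stein factorization. Over a very general $y$, the map $S_0\to Q$ is the \'etale cover $\Alb(S_y)\to Q_y$. So its branch divisor does not dominate $Y$, and is therefore $B$-invariant. We replace $S$ by the canonical resolution of $S_0$, and $X'$ by a model that maps to it. By Lemma~\ref{lifting}, a basis of the Lie algebra of $B$ lifts to commuting vector fields $u_1,\dots,u_{g-1}$ on $S$. They are tangent to the fibers of $\psi$ and pair perfectly with $W_0$. The very general fiber $S_y$ is now an abelian variety.

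Apply Proposition~\ref{bundle} to $\omega_0$. We obtain $X'\to M_0\to P$ and a divisor $D\subset S$. Suppose that $D$ dominates $Y$. Then $D|_{S_y}$ is a nonzero effective divisor on an abelian variety, so it has positive Iitaka dimension. Restricting Proposition~\ref{bundle}(iii) to $X'_y$ gives $\kappa(X'_y)>0$, a contradiction. Thus $D$ consists of components of the preimage of a proper subvariety of $Y$, and the flows of the $u_i$ preserve it.

Let $v_0$ be the vertical vector field on $P$ with $\omega_P(v_0)=1$. For $i\geq1$, let $v_i$ be the lift of $u_i$ with $\omega_P(v_i)=0$. All these fields preserve $p^{-1}(D)$. By Lemma~\ref{lifting}, they lift to the canonical resolution $M$ of $M_0$, which is a model of $X$. They are tangent to the fibers of $M\to Y$. With $d\omega_P=p^*\beta$, we have
\[
[v_0,v_i]=0,\qquad[v_i,v_j]=-\beta(u_i,u_j)\,v_0\qquad(i,j\geq1).
\]
The holomorphic functions $\beta(u_i,u_j)$ on $S$ are constant, so the $v_i$ span a Lie algebra $\mathfrak{g}$ of the required type. Finally, $W_0$ kills $v_0$ and pairs perfectly with $v_1,\dots,v_{g-1}$, while $\omega_0(v_0)=1$. Hence the pairing of $W$ and $\mathfrak{g}$ is perfect.
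\end{proof}

\begin{proof}[Proof of Theorem~\ref{several}]
We may assume that $\kappa(X)\geq0$. If $a(X)=n-1$, then $X$ is elliptic and Theorem~\ref{precise} applies. In the case of equality, let $G$ be the simply connected group with Lie algebra $\mathfrak{g}$. Since the pairing is perfect at every point, $G$ acts locally freely on $M$ and the forms give a coframe on each orbit. The general fiber of $M\to Y$ is connected of dimension $g$, so it is a single orbit.

If $a(X)=n$, we apply Theorem~\ref{precise} to $X\times E$ and $W\oplus\C\,dz$, where $E$ is an elliptic curve, $W$ is spanned by the $\omega_i$, and $S$ is a projective model of $X$. This gives the bound. In the case of equality, the manifold $S$ constructed in the proof of (ii), with its commuting vector fields, is the required model.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $M$ be any Seifert bundle. Near an orbit with stabilizer $\Gamma$, it has the form $(E\times U)/\Gamma$ for a slice $U$, and $\K_M$ is the pullback of the canonical bundle of the orbifold $M/E$. The compact connected group $E$ acts trivially on the spaces of pluricanonical forms. Hence $\kappa(M)$ equals the Kodaira dimension of this orbifold. This proves the converse statement.

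Now let $X$ and $\omega$ be as in the theorem. We apply the proof of Theorem~\ref{precise} with $W=\C\omega$ and $S=Y$. It shows that $\omega$ does not come from $S$, and it gives a model
\[
M\stackrel{\nu}{\longrightarrow}M_0\longrightarrow P\longrightarrow S
\]
of $X$ with a vector field $v$ such that $\omega(v)=1$. Let $\Lambda$ be the lattice of Lemma~\ref{periods}. Over $S^\circ$, the flow of $v$ is a free action of $E=\C/\Lambda$. So $E$ acts faithfully on $M$, and the stabilizers are finite because $v$ has no zeros. Thus $M$ is a Seifert bundle with connection $\omega$, and its base is of general type.

We check that $M/E$ is projective. The fibers of $M_0\to S$ are connected and finite over those of $P\to S$, so they are single orbits. Hence each fiber of $M/E\to S$ is a finite quotient of a fiber of $\nu$. There is a $\nu$-ample divisor supported on the exceptional locus of $\nu$. It is $E$-invariant, so a multiple descends to a Cartier divisor on $M/E$, which is then ample over $S$. As $S$ is projective, so is $M/E$.

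(i) Suppose that $d\omega=0$. The periods of $\omega$ on $M$ form a finitely generated group $\Pi\subset\C$ containing $\Lambda$. Put $\Lambda'=\Pi\cap\Q\Lambda$ and choose a splitting $\Pi=\Lambda'\oplus\Pi_0$. Let $M'\to M$ be the finite abelian \'etale cover defined by
\[
\pi_1(M)\longrightarrow\Pi\longrightarrow\Lambda'/\Lambda.
\]
The flow of $v$ lifts to $M'$. If $\lambda\in\C$ fixes a point $x\in M$, then the loop $t\mapsto(t\lambda)\cdot x$, $0\leq t\leq1$, has period $\lambda$, and $\lambda\in\Lambda'$. This loop lifts to a closed loop in $M'$ if and only if $\lambda\in\Lambda$. So $E$ acts freely on $M'$, and $M'\to M'/E$ is a principal bundle with flat connection $\omega$.

The manifold $M'/E$ is finite over $M/E$, hence projective. It is of general type because $\kappa(M')=n-1$. Adding $i\omega\wedge\bar\omega$ to the pullback of a K\"ahler form on $M'/E$ gives a K\"ahler form on $M'$. Averaging over the deck group gives one on $M$. Finally, $M'$ corresponds to a finite abelian \'etale cover of $X$.

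(ii) Suppose that $d\omega\neq0$. Then $X$ has no K\"ahler model, and the 2-form $\beta$ of Lemma~\ref{periods} is nonzero. In particular, $n=\dim S+1\geq3$. As $\beta$ is the curvature of $\omega_P$, its class is, up to sign, the image of the characteristic class of $P$ in $H^2(S,\frac1m\Lambda)$. Thus $[\beta]=\lambda_1c_1+\lambda_2c_2$, where $\lambda_1,\lambda_2$ is a basis of $\Lambda$ and $c_1,c_2\in H^2(S,\Q)$.

Let $\eta$ be an ample class on $S$, and put $q_{jk}=c_jc_k\eta^{n-3}\in\Q$. These numbers are not all zero, since $[\beta][\bar\beta]\eta^{n-3}>0$. On the other hand, $[\beta]^2\eta^{n-3}=0$ for reasons of type. Hence
\[
q_{11}\lambda_1^2+2q_{12}\lambda_1\lambda_2+q_{22}\lambda_2^2=0.
\]
So $\lambda_2/\lambda_1$ is imaginary quadratic, and $E$ has complex multiplication.
\end{proof}

\end{document}
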